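\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\X}{\mathbf X}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathfrak i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\ }
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stable directions and analytic Lorentz manifolds\\ with noncompact isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to Zeghib, a compact analytic Lorentz manifold with noncompact isometry group either is covered by a warped product with a Lorentz factor of constant curvature, or has at most two families of lightlike geodesic hypersurfaces. We give a short proof, based on one plane field defined by the curvature. In the second case we obtain more: the two foliations are analytic, and are equal or everywhere transverse. In the first case the original statement also provides an invariant direct product metric. We show that this clause is false in general, and give a correct version.
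\end{abstract}

\section{Introduction}

The isometry group of a compact Lorentz manifold need not be compact. In \cite{Z1,Z2}, Zeghib described what noncompactness imposes on an analytic metric. This article gives a simpler proof of his description, which involves two notions.

The first is the {\bf warped product} $L\times_wN$ of a Riemannian manifold $(L,g_L)$ and a Lorentz manifold $(N,g_N)$. It is $L\times N$ with the metric $g_L\oplus w\,g_N$, where $w$ is a positive function on $L$. One calls $N$ the {\bf normal factor}. Its isometries extend to the product, acting trivially on $L$.

The second is that of a {\bf lightlike geodesic hypersurface}, a totally geodesic hypersurface whose tangent spaces are orthogonals of isotropic lines. If $N$ has constant curvature and dimension $\geq3$, infinitely many of these pass through each point of $L\times_wN$.

\subsection{Warped product or two foliations}

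\begin{theorem}\label{main}
Let $(M,g)$ be a compact connected analytic Lorentz manifold with noncompact isometry group. Exactly one of the following holds.

\medskip\noindent
1) The universal cover $\tilde M$ is a warped product $L\times_wN$. Here $L$ is a complete simply connected Riemannian manifold, and $N$ is a complete simply connected Lorentz manifold of dimension $\geq3$ and constant curvature $\kappa\leq0$. Every isometry of $\tilde M$ is the product of an isometry of $L$ and a homothety of $N$.

If $w$ is $\pi_1(M)$-invariant, as it always is when $\kappa<0$, then $M$ is geodesically complete, $g_L\oplus g_N$ descends to a metric $g'$ on $M$, and $\Isom(M,g)\subset\Isom(M,g')$.

\medskip\noindent
2) There are two analytic foliations $\F_1,\F_2$ by lightlike geodesic hypersurfaces, equal or everywhere transverse, such that every connected lightlike geodesic hypersurface lies in a leaf of one of them. In particular, a local isometry preserves them or exchanges them.
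\end{theorem}

This is \cite[Theorem 1.3]{Z2}, with a change in each case. (All references to \cite{Z2} are to the arXiv version.)

\paragraph{Regularity.} In \cite{Z2}, each $\F_i$ is analytic only for a modified analytic structure on $M$, and true analyticity is left as a guess. Case (2) confirms the guess and also excludes tangencies. As in \cite{Z2}, D'Ambra's theorem \cite{DA} follows: $M$ cannot be simply connected, by noncompactness of $N$ in case (1) and by Haefliger's theorem in case (2).

\paragraph{The direct product metric.} In \cite{Z2}, case (1) asserts that there is \emph{always} a metric $g'$, covered by a direct product of complete factors as above, such that $\Isom(M,g)$ is a normal cocompact subgroup of $\Isom(M,g')$. This cannot be proved, because it is false. The argument there relies on the invariance of $w$, which can fail when $N$ is flat.

\begin{example}\label{counter}
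Let $\mathcal O=\mathbf Z[\sqrt2]$, with Galois conjugation $v\mapsto\bar v$. Put $q=x_1^2+x_2^2-\sqrt2\,x_3^2$ and $\lambda=3+2\sqrt2$, so that $\bar q$ is positive definite and $\bar\lambda=\lambda^{-1}$. Let $\mathbf T^6$ be the quotient of $\R^3\times\R^3$ by the lattice $\{(v,\bar v):v\in\mathcal O^3\}$. Let $M$ be the quotient of $\R\times\mathbf T^6$ by $(t,x,x')\mapsto(t+1,\lambda x,\lambda^{-1}x')$, with the metric
\[
g=dt^2+\lambda^{-2t}q(dx)+\lambda^{2t}\bar q(dx').
\]
The group $\Lambda=\SO(q,\mathcal O)$ is a Zariski dense lattice in $\SO(q)$ (see \cite{Zi}). It acts isometrically on $M$ through $A\mapsto(A,\bar A)$, so $\Isom(M,g)$ is noncompact. The universal cover is a warped product with normal factor $\R^{1,2}$, so case (2) does not hold.

We claim that \emph{every $\Lambda$-invariant Lorentz metric $g'$ on $M$ is geodesically incomplete}. No such metric is then covered by a direct product of complete manifolds.

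A point whose $\mathbf T^6$ coordinate is torsion is fixed by a finite index subgroup of $\Lambda$. Under this subgroup, the three summands of the tangent space $\R\oplus\R^3\oplus\R^3$ are absolutely irreducible. They are pairwise non-isomorphic, since the action is unbounded on the second and bounded on the third. Such points are dense, so $g'=\alpha\,dt^2+\beta\,q(dx)+\delta\,\bar q(dx')$ for some $\Lambda$-invariant functions $\alpha,\beta,\delta$, which are positive because $g'$ is Lorentzian. Nontrivial characters of $\mathbf T^6$ have infinite $\Lambda$-orbits, so these functions depend only on $t$. Moreover $\alpha(t+1)=\alpha(t)$ and $\beta(t+1)=\lambda^{-2}\beta(t)$. An isotropic geodesic with $x'$ constant and timelike momentum along $x$ satisfies $\alpha\dot t^2=c/\beta$ with $c>0$. It reaches $t=+\infty$ in finite time, which proves the claim.
\end{example}

The example combines the usual arithmetic Lorentz tori with Carri\`ere's Riemannian flow on a hyperbolic torus bundle \cite{C1}. We have not found it in the literature.

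Normality can fail even when $w$ is invariant. Take $dt^2+(2+\cos t)q_0$ on $S^1\times\mathbf T^3$, with $q_0=dx^2+dy^2-dz^2$. An invariant $g'$ has the form $ds^2+f(s)^2q_0$. If it is a product as above, it is locally symmetric, so $f'/f$ is constant and hence zero. The rotations of the $s$-circle then preserve $g'$, and they conjugate the reflection $t\mapsto-t$ out of $\Isom(M,g)$. Accordingly, Theorem \ref{main} claims neither normality nor cocompactness for the inclusion in case (1).

\subsection{The curvature determines the normal factor}

At each point $x$ we single out the \emph{stable} isotropic lines, by a vanishing condition on the curvature and its derivatives. They span a subspace $E_x$, and $\SO^0(E_x)$ acts by local isometries. Let $d$ be the largest dimension of $E_x$. One divergence computation shows that $\dim E_x=d$ everywhere (\S\ref{field}). Case (1) is $d\geq3$ (\S\ref{complete}), and case (2) is $d\leq2$ (\S\ref{bipolar}).

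This replaces several parts of the original proof: the limit set and barycenter theory of \cite{Z1}, the extension of a Killing algebra and the study of its degenerate orbits for each sign of the curvature, Molino's theory, and the desingularization of analytic curves. We use no result of \cite{Z1,Z2}. We also prove the completeness of $N$ directly, without appeal to the Carri\`ere--Klingler theorem.

\paragraph{Earlier work.} Several ideas are borrowed. Proposition \ref{foliation} is the approximately stable foliation of \cite{Z1}, and Proposition \ref{family} adapts the Weingarten and Jacobi operator arguments of \cite[\S3]{Z2}. Fact \ref{isotropy} is Gromov's recurrence argument \cite{Gr}. Stability is the boost weight condition used in relativity, see \cite{CHP}. Warped products are derived from large isotropy in \cite{ADZ} and \cite{Fr}.

The discs of \S\ref{complete} are the degenerate ellipsoids of Carri\`ere \cite{C2} and Klingler \cite{Kl}, and the final volume argument is a form of that of Goldman and Hirsch \cite{GH}. The closest later work we know is due to Frances \cite[\S6]{Fr} and to Allout and Hanounah \cite{AH}; see also \cite{Al}. They extend the Carri\`ere--Klingler method to certain locally homogeneous warped products and to locally symmetric spaces, respectively.

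\section{Warped products from families of foliations}

We write $\ip{\ }{\ }$ for the Lorentz metric. The second fundamental form of a nondegenerate plane field $V$ sends $X,X'\in V$ to the $V^\perp$-component of $\nabla_XX'$. The following criterion is standard \cite{PR}.

\begin{fact}\label{criterion}
Let $V$ be a Lorentzian plane field. Suppose that the second fundamental form of $V^\perp$ vanishes, that the one of $V$ is $\ip X{X'}W$, and that $\nabla_XW\in V$ for $X\in V$. Then the metric is locally a warped product with normal factor tangent to $V$.
\end{fact}

\begin{proof}
Both forms are symmetric, so both fields are integrable. In product coordinates $(l,y)$, the first two hypotheses say that the metric is $g_L\oplus e^{2\varphi(l,y)}g_N$, with $W=-\mathrm{grad}_L\varphi$. The third says that $W$ does not depend on $y$. Hence $\varphi=\varphi_1(l)+\varphi_2(y)$.
\end{proof}

For an isotropic vector field $u$, the hyperplanes $u^\perp$ are tangent to a geodesic foliation if and only if
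\begin{equation}\label{geod}
\nabla_Xu\in\R u\qquad\text{for all }X\perp u.
\end{equation}
In that case the curvature satisfies
\begin{equation}\label{curv}
\ip{R(X,X')X''}{u}=0\qquad\text{for all }X,X',X''\perp u.
\end{equation}

\begin{proposition}\label{family}
Let $u_t$ be isotropic vector fields satisfying (\ref{geod}), jointly analytic in the point and in a parameter $t$ ranging over an interval. Suppose that, at some point, the line $\R u_t$ varies with $t$. Then some open set is a warped product whose normal factor has constant curvature and dimension $\geq3$.
\end{proposition}

\begin{proof}
Work on the open set where $V=\mathrm{span}_t\,u_t$ has maximal rank $m$. Three distinct isotropic lines are independent, so $m\geq3$ and $V$ is Lorentzian.

Let $Z$ be a section of $V^\perp$. By (\ref{geod}), $\ip{\nabla_XZ}{u_t}=0$ for $X\perp u_t$. Taking $X\in V^\perp$ shows that the second fundamental form of $V^\perp$ vanishes. Taking $X\in V$ shows that $u_t$ is an eigenvector of the adjoint of $X\mapsto\mathrm{pr}_V\nabla_XZ$. The eigenvalue is continuous in $t$ and takes finitely many values, so this endomorphism is scalar. Thus the second fundamental form of $V$ is $\ip X{X'}W$.

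For a unit vector $X\in V\cap u_t^\perp$, the Codazzi equation and (\ref{curv}) give
\[
\ip{\nabla_{u_t}W}{Z}=\ip{R(u_t,X)X}{Z}=-\ip{R(X,Z)X}{u_t}=0.
\]
So Fact \ref{criterion} applies.

It remains to compute the curvature. Fix a point, and call $X\in V$ \emph{good} if $V\cap X^\perp$ is a hyperplane of $V$ spanned by some of the $u_t$. By (\ref{curv}), these $u_t$ are eigenvectors of the self-adjoint operator $v\mapsto\mathrm{pr}_VR(v,X)X$. Distinct isotropic lines are never orthogonal, so the eigenvalues agree. Hence all nondegenerate planes of $V$ containing $X$ have the same curvature.

The good vectors contain an open set. Indeed, for each $i$, the analytic function $\det(u_{t_1},\dots,u_{t_{m-1}},\dot u_{t_i})$ is not identically zero. Choose $(t_1,\dots,t_{m-1})$ where none of them vanishes, and $X\neq0$ orthogonal to all $u_{t_i}$. The $t_i$ are then simple zeros of $t\mapsto\ip X{u_t}$, so they persist when $X$ is perturbed.

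Two good vectors spanning a nondegenerate plane give the same curvature. So the curvature is constant on an open set of planes of $V$, hence on all of them. The Gauss equation and Schur's lemma finish the proof.
\end{proof}

\begin{remark}
A whole family is needed here, and the count in \cite[Theorem 3.3]{Z2} is not enough. The metric $dt^2+dx^2+dy^2+2t\,dx\,dy$, $t>1$, has nonconstant curvature. Yet the four functions $x\pm\mathrm{arcosh}\,t$ and $y\pm\mathrm{arcosh}\,t$ are harmonic with isotropic gradient, so their levels form four lightlike geodesic foliations.
\end{remark}

\section{Stable directions}

From now on $M$ is as in Theorem \ref{main}, and $n=\dim M$. Diagonalizing $g$ with respect to an analytic Riemannian metric gives an analytic unit timelike field $T$, defined up to sign. We measure vectors with the Riemannian norm $|v|^2=\ip vv+2\ip vT^2$. The group $\Isom(M)$ acts properly on the orthonormal frame bundle \cite[Ch.~I]{Ko}. So if $f_k\to\infty$ in this group, then $\|D_xf_k\|\to\infty$ uniformly in $x$.

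Let $J_x$ be the sequence of covariant tensors $R,\nabla R,\nabla^2R,\dots$ at $x$. Its stabilizer $I_x\subset\mathrm O(T_xM)$ is an algebraic group, with Lie algebra $\ii_x\subset\Lambda^2T_xM$. Since $g$ is analytic, each element of $I_x$ is the derivative of a local isometry fixing $x$ \cite[Ch.~VI, Theorem 7.2]{KN}.

\begin{definition}
An isotropic line $\ell\subset T_xM$ is {\bf stable} if each tensor of $J_x$ vanishes whenever more of its arguments lie in $\ell$ than lie outside $\ell^\perp$. We denote by $S_x$ the set of stable lines, and by $E_x$ their span.
\end{definition}

An \emph{isotropic frame} is a basis $(u,e_1,\dots,e_{n-2},u')$ with $u,u'$ isotropic and $(e_i)$ an orthonormal basis of $\{u,u'\}^\perp$. In such a frame, $\R u$ is stable when all components with more entries $u$ than $u'$ vanish. So $S=\bigcup S_x$ is closed, is locally defined by analytic equations, and is preserved by local isometries.

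\paragraph{Contracted lines.} Let $\phi$ be a linear Lorentz isometry between two tangent spaces, with $\|\phi\|=\mu>1$. By the Cartan decomposition, there are $|\cdot|$-orthonormal isotropic frames at the source and at the target in which $\phi=\mathrm{diag}(\mu^{-1},1,\dots,1,\mu)$. We call $\R u$ the {\bf contracted line} of $\phi$. Note that $|\phi v|\leq|v|$ for $v\in u^\perp$.

\begin{fact}\label{contract}
Let $\phi_k:T_{x_k}M\to T_{y_k}M$ be linear isometries with $x_k\to x$ and $\|\phi_k\|\to\infty$, whose contracted lines tend to $\ell$.

a) If $v_k\to v$ and $\phi_kv_k$ is bounded, then $v\in\ell^\perp$.

b) If $\phi_k$ carries $J_{x_k}$ to $J_{y_k}$, then $\ell$ is stable.
\end{fact}

\begin{proof}
Use the frames above. In (a), the last coordinate of $v_k$ is $O(\|\phi_k\|^{-1})$. In (b), so is each component of $J_{x_k}$ with more entries $u$ than $u'$, since $M$ is compact.
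\end{proof}

A nonzero bivector $u\wedge v$ with $u$ isotropic is a {\bf boost} if $\ip uv\neq0$, and a {\bf null rotation} otherwise. A boost preserves exactly two isotropic lines, and a null rotation exactly one. We call them its \emph{axes}. By Fact \ref{contract} applied to $e^{tA}$, the axes of a boost or null rotation $A\in\ii_x$ are stable.

\begin{fact}\label{sphere}
If $\dim E_x\geq2$, then $E_x$ is Lorentzian, $\SO^0(E_x)\subset I_x$, and every isotropic line of $E_x$ is stable.
\end{fact}

\begin{proof}
Let $\R u\neq\R u'$ be stable. In an isotropic frame $(u,e_i,u')$, each nonzero component of $J_x$ has as many entries $u$ as $u'$. Hence $u\wedge u'\in\ii_x$. These bivectors span $\Lambda^2E_x$, and each isotropic line of $E_x$ is an axis of a boost in $\Lambda^2E_x$.
\end{proof}

The next two statements are the only ones that use the isometry group of $M$.

\begin{fact}\label{isotropy}
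Every $\ii_x$ contains a boost or a null rotation.
\end{fact}

\begin{proof}
The bivectors $u\wedge v$ with $u$ isotropic form a closed cone, so the condition is closed in $x$. It is enough to check it on a dense set.

Since the volume is finite, for each open $U\neq\emptyset$ the set of isometries $f$ with $fU\cap U\neq\emptyset$ is not relatively compact. By Baire's theorem, for a dense set of points $x$ there are isometries $f_k\to\infty$ with $f_kx\to x$. In a local orthonormal frame, $a_k=D_xf_k$ is an unbounded sequence of $\mathrm O(1,n-1)$ with $a_kJ_x\to J_x$.

The group $I_x$ is already the stabilizer of finitely many tensors of $J_x$. Orbits of real algebraic groups are locally closed \cite[\S3.1]{Zi}, so $a_kI_x\to I_x$ in $\mathrm O(1,n-1)/I_x$. Hence $I_x$ is noncompact. A noncompact real algebraic group contains a nontrivial unipotent or $\R$-diagonalizable one-parameter subgroup \cite[\S24]{Bo}. In $\mathrm O(1,n-1)$, such a subgroup is generated by a null rotation or a boost.
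\end{proof}

\begin{proposition}\label{foliation}
There is a Lipschitz field $\ell$ of stable lines on $M$ such that $\ell^\perp$ is tangent to a geodesic foliation $\F$.
\end{proposition}

\begin{proof}
Take $f_k\to\infty$, and let $\ell_k(x)$ be the contracted line of $D_xf_k$. Fix a small $r>0$. For an isotropic line $\ell$ at $x$, let $H(\ell)$ be the image under $\exp_x$ of the $r$-ball of $\ell^\perp$. We have $f_k\circ\exp_x=\exp_{f_kx}\circ D_xf_k$. So $f_k$ is uniformly $C^2$-bounded on $H(\ell_k(x))$, in exponential coordinates.

Suppose that $\ell_k(x_k)\to\ell_0$ along a subsequence, and that points $y_k\in H(\ell_k(x_k))$ tend to $y\in H(\ell_0)$. For the coordinate fields $\partial_i$ of the discs, $Df_k(\partial_i)$ and $Df_k(\nabla_{\partial_i}\partial_j)$ are bounded. Fact \ref{contract}(a) shows that $\ell_k(y_k)^\perp\to T_yH(\ell_0)$, and that $H(\ell_0)$ is geodesic.

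It follows that two limit discs $H(\ell_0)$, $H(\ell_0')$ of the same subsequence cannot meet transversally. Otherwise the approximating discs would meet at points $y_k$, and $\ell_k(y_k)$ would have two limits. But $H(\ell)$ depends smoothly on $\ell$. So two discs do meet transversally when the angle between their lines is large compared with the distance between their centers. Therefore $\mathrm{dist}(\ell_0,\ell_0')$ is at most a uniform constant times the distance between the centers.

Choose a subsequence along which $\ell_k$ converges on a countable dense set. By this estimate it converges uniformly to a Lipschitz field $\ell$, which is stable by Fact \ref{contract}(b). The geodesic discs $H(\ell(x))$ are integral manifolds of $\ell^\perp$.
\end{proof}

\section{The plane field $E$}\label{field}

Let $d=\max_x\dim E_x$ and $\Omega=\{x:\dim E_x=d\}$. If $d=1$, then $E=\ell$ and $\Omega=M$. In this section we assume $d\geq2$.

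\subsection{Local structure}

\begin{fact}\label{analytic}
The set $\Omega$ is open, and $E$ is analytic on it.
\end{fact}

\begin{proof}
Let $x\in\Omega$. Suppose $d\geq3$. Then $\SO^0(E_x)$ is transitive on the isotropic lines of $E_x$. Pushing $\ell$ by local isometries fixing $x$, we get $d$ independent continuous fields of stable lines near $x$. So $\Omega$ is open and $E$ is continuous.

Suppose $d=2$. The algebra $\ii_x$ preserves both stable lines, so it contains no null rotation. By closedness, the same holds at nearby points $y$. By Fact \ref{isotropy}, $\ii_y$ contains a boost, so $y\in\Omega$. As $y\to x$, the normalized boosts can only accumulate on the boosts of $E_x$. So $E$ is continuous in this case too.

Now fix an analytic orthonormal frame near $x$. Write $E_y=e^{\xi(y)}E_x$, with $\xi(y)\in E_x\wedge E_x^\perp$ continuous and $\xi(x)=0$. Then $\xi(y)$ solves the analytic system
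\[
A\cdot(e^{-\xi}J_y)=0\qquad\text{for all }A\in\Lambda^2E_x .
\]
If $\xi$ lies in the kernel of the linearized system at $(x,0)$, then $[A,\xi]\in\ii_x$ for all $A$. But $\ii_x$ preserves $E_x$, while $[A,\xi]\in E_x\wedge E_x^\perp$. So $[A,\xi]=0$ for all $A$, and $\xi=0$. The implicit function theorem, applied to finitely many of the equations, shows that $\xi(y)$ is analytic.
\end{proof}

Let $P$ be the orthogonal projection on $E$, and $B$ the second fundamental form of $E$.

\begin{fact}\label{structure}
On $\Omega$ the following hold.

i) $\nabla_ZP=0$ for $Z\in E^\perp$.

ii) $B(X,X)=\ip XXW$ for a section $W$ of $E^\perp$. If $d\geq3$, then $B$ is symmetric, and $\Omega$ is locally a warped product whose normal factor is tangent to $E$ and has constant curvature.

iii) If a path tangent to $E$ joins $x$ to $y$, some linear isometry $T_xM\to T_yM$ carries $J_x$ to $J_y$.
\end{fact}

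\begin{proof}
Local isometries preserve $E$. So any tensor built from $g$ and $P$ is invariant at $x$ under $\SO^0(E_x)$, which acts trivially on $E_x^\perp$. This group fixes no nonzero vector or covector of $E_x$. Its invariant quadratic forms on $E_x$ are the multiples of $g$, and for $d\geq3$ so are its invariant bilinear forms.

This gives (i), the form of $B$, and $(1-P)\nabla_XW=0$ for $X\in E$. For $d\geq3$ we can apply Fact \ref{criterion}. The group is then transitive on the spacelike planes of $E_x$, so the normal factor has constant curvature by Schur's lemma.

For (iii), use the metric connection $\nabla'=P\nabla P+(1-P)\nabla(1-P)$. It preserves the bundle of $\SO^0(E)$-fixed tensors, of which $J$ is a section. So $X\mapsto\nabla'_XJ$ is an equivariant linear map from $E_x$ to a trivial representation, and it vanishes. Parallel transport for $\nabla'$ is the required isometry.
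\end{proof}

\subsection{The field does not degenerate}

\begin{proposition}\label{everywhere}
We have $\Omega=M$.
\end{proposition}

\begin{proof}
Passing to a double cover, assume that $T$ is globally defined. On $\Omega$, write $PT=hY$ with $Y$ unit timelike and $h\geq1$. Then $\ip YT=-h$ and $|Y|^2=2h^2-1$. Put
\[
E_0=E\cap T^\perp=E\cap Y^\perp,\qquad a=\ip WT.
\]
On $E_0$ the norm $|\cdot|$ is the one given by $g$. All constants implied by $O(\cdot)$ are uniform on $\Omega$.

\step1{The function $h$ is proper on $\Omega$.}
If $x_k\to x$ with $h(x_k)$ bounded, a subsequence of $E_{x_k}$ tends to a Lorentzian $d$-plane. Its isotropic lines are stable, because $S$ is closed. So $x\in\Omega$.

\step2{For each $c$ there is $c'$ such that an orbit of $Y$ which meets $\{h\leq c\}$ stays in $\{h\leq c'\}$.}
Otherwise there are points $x_k,y_k$ on a common orbit, with $x_k\to x\in\Omega$ and $h(y_k)\to\infty$. Let $\phi_k$ be given by Fact \ref{structure}(iii). It sends $E$ to $E$, and after composing with an element of $\SO^0(E_{y_k})$ it sends $Y$ to $\pm Y$. Then $\|\phi_k\|\to\infty$, while $\phi_k$ preserves $|\cdot|$ on $E_0$. By Fact \ref{contract}, a limit of the contracted lines lies in $E_x$ and is orthogonal to $E_0$. It is therefore $\R Y$, which is not isotropic. This is a contradiction.

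In particular $Y$ is complete.

\step3{Two derivatives.}
For any vector $v$ and any $X\in E$, Fact \ref{structure}(i) gives $(\nabla_vP)X=B(Pv,X)$. Also $\nabla_vP$ is self-adjoint and exchanges $E$ and $E^\perp$. Differentiating $h^2=-\ip{PT}T$, and using $|PT|=O(h^2)$, we get
\begin{equation}\label{dh}
v(\log h)=-h^{-1}\ip{B(Pv,Y)}T+O(|v|).
\end{equation}
Since $B(Y,Y)=-W$, this gives $T(\log h)=a+O(1)$.

The directions $Y$ and $E^\perp$ contribute nothing to $\dv Y$. For a unit vector $e\in E_0$,
\[
h\ip{\nabla_eY}e=\ip{\nabla_e(PT)}e=\ip{B(e,e)}T+\ip{\nabla_eT}e=a+O(1).
\]
Summing over an orthonormal basis of $E_0$,
\begin{equation}\label{div}
h\,\dv Y=(d-1)\,a+O(1).
\end{equation}

\step4{We have $|\mathrm d\log h|=O(1+|a|)$.}
Every vector of norm $1$ is the sum of a bounded multiple of $T$ and a bounded vector $v\in Y^\perp=E_0\oplus E^\perp$. For such $v$, the vector $Pv\in E_0$ is bounded. By (\ref{dh}), it suffices to bound $h^{-1}\ip{B(e,Y)}T$ for a unit vector $e\in E_0$. This term is zero if $d\geq3$.

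If $d=2$, choose the sign of $e$ so that $u=(Y+e)/h$ spans the line field $\ell$ of Proposition \ref{foliation}. Since $\ip uT=-1$ and $\ell$ is Lipschitz, $\nabla_Tu$ is bounded. The vector $e+T/h$ is orthogonal to $u$, so (\ref{geod}) gives $\nabla_eu\equiv-h^{-1}\nabla_Tu$ modulo $u$. Also $(1-P)T=T+he-h^2u$ and $\nabla_Tu\perp u$. Hence
\[
\ip{B(e,u)}T=\ip{\nabla_eu}{(1-P)T}=-h^{-1}\ip{\nabla_Tu}{T+he}=O(1).
\]
Since $h^{-1}B(e,Y)=B(e,u)-h^{-1}W$, the bound follows.

\step5{We have $|\mathrm d\log h|\to\infty$ as $h\to\infty$.}
We use three standard results. An intersection of zero sets of analytic functions on a given open set is locally a finite intersection \cite{Fri}. Sets defined by first order formulas from globally subanalytic sets are globally subanalytic \cite{DM}. A point in the closure of such a set is the endpoint of a $C^1$ arc which otherwise lies in the set (curve selection, \cite{DM}).

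The first result shows that $S$ is a compact analytic set. By the second, $\{x\in\Omega:|\mathrm d\log h|\leq C\}$ is subanalytic for each $C$. If $h$ were unbounded on it, it would contain an arc of finite length tending to a point outside $\Omega$. Along that arc $h$ would be bounded, contrary to Step 1.

\step6{Conclusion.}
By Steps 4 and 5, $|a|\to\infty$ as $h\to\infty$. By (\ref{div}), $\dv Y$ has no zero on $\{h>c\}$ for some $c$. Let $c'$ be given by Step 2. If $\Omega\neq M$, then $h$ is unbounded by Step 1. Saturate a connected open subset of $\{h>c'\}$ by the flow of $Y$. We obtain a connected invariant open subset of $\{h>c\}$, on which $\dv Y$ has a constant sign. The flow therefore changes its volume, which is finite. This contradicts invariance.
\end{proof}

\section{Completeness. Proof of Theorem \ref{main} when $d\geq3$}\label{complete}

Replace $T$ by $Y$, so that $T$ is tangent to $E$. For the Riemannian metric $|\cdot|$, the fields $E$ and $E^\perp$ are still orthogonal, and the holonomy along $E$ is still isometric between the leaves of $E^\perp$. So these leaves are geodesic for $|\cdot|$.

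By Blumenthal and Hebda \cite{BH}, a complete simply connected Riemannian manifold with a geodesic foliation whose orthogonal is integrable is diffeomorphic to the product of two leaves, the two foliations being those of the product. Together with Fact \ref{structure}(ii), this gives $\tilde M=L\times_wN$. We identify $N$ with a leaf of $E$, of constant curvature $\kappa$. Both $L$ and $N$ are simply connected and complete for $|\cdot|$.

Isometries of $\tilde M$ preserve $E$. So they split into an isometry of $L$ and a homothety of $N$, and they multiply $w$ by a constant, equal to $1$ if $\kappa\neq0$. Let $D:N\to\X$ be a developing map into the complete simply connected model of curvature $\kappa$. We must show that $\kappa\leq0$ and that $D$ is bijective.

\paragraph{The de Sitter case.} Suppose $\kappa>0$, and rescale so that $\X=\{\ip xx=1\}\subset\R^{1,d}$. Since $\ell\subset E$, the foliation $\F$ cuts $N$ in a foliation by lightlike geodesic hypersurfaces. Each leaf develops into $\nu^\perp$ for an isotropic vector $\nu$.

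Fix a leaf $H$, its vector $\nu$, and $y\in H$. Choose $\nu'$ isotropic with $\ip\nu{\nu'}=1$. On $H$ we have $D=e+v\nu$, with $v$ real and $e$ in the unit sphere $S^{d-2}$ of $\{\nu,\nu'\}^\perp$. The map $e$ is isometric on $TH\cap T^\perp$, and $H$ is complete for $|\cdot|$. So every path in the sphere lifts to $H$.

Take $y_j\to y$ outside the plaque of $y$. The leaf of $y_j$ has a vector $\nu_j=\nu+z_j-\frac12|z_j|^2\nu'$, where $z_j\in\{\nu,\nu'\}^\perp$ is nonzero and tends to $0$. We may assume $z_j/|z_j|\to z$. Choose a compact path in $H$, starting at $y$, along which $e$ takes both values $\pm z$. For large $j$, the function
\[
\ip D{\nu_j}=\ip e{z_j}-\tfrac12v|z_j|^2
\]
changes sign along the path. But the leaf of $y_j$ follows the path closely, and near each point of the path it fills the zero set of $\ip D{\nu_j}$. So this leaf meets $H$. This is impossible, because $\nu_j\notin\R\nu$.

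\paragraph{The nonpositively curved case.} In static coordinates, Minkowski space and the universal anti de Sitter space are $\X=\R^{d-1}\times\R$, with $K=\partial_t$ a timelike Killing field. Each \emph{lightlike hyperplane} (maximal connected lightlike geodesic hypersurface) is the graph $t=\beta(\sigma)$ of an analytic function on $\R^{d-1}$. Over a compact set, the slopes of these graphs are uniformly bounded. We measure vectors of $\X$ with the Riemannian norm defined by $K$, and write $D=(\sigma,t)$.

\begin{proposition}\label{flow}
The lift of $K$ to $N$ is complete.
\end{proposition}

\begin{proof}
By symmetry we consider positive times only. Let $b(y)\in(t(y),+\infty]$ be the supremum of $t$ on the orbit of $y$. The function $b$ is lower semicontinuous and constant on orbits. Suppose that $b(y)<\infty$ for some $y$, and put $p=(\sigma(y),b(y))$.

\step1{Discs at the end of an orbit.}
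Take $y_k$ on the orbit of $y$, with $D(y_k)\to p$. These points leave every compact subset of $N$. Let $\phi_k$ be the inverse of the derivative of $D$ at $y_k$. Since $M$ is compact, there is $r>0$ such that each geodesic of $N$ with initial speed $|v|\leq r$ exists for time $1$, with length at most $1$.

If a subsequence of $\phi_k$ were bounded, a fixed neighborhood of $p$ would lift to $N$ through $y_k$, and the orbit would continue. So $\|\phi_k\|\to\infty$. Let $\R u_k$ be the contracted line. The map $\exp_{y_k}\circ\phi_k$ is defined on the $r$-ball of $u_k^\perp$, and its image lies within distance $1$ of $y_k$. Along a subsequence, these images develop onto discs converging to a disc of radius $r$, centered at $p$, in a lightlike hyperplane $\Pi=\{t=\beta(\sigma)\}$.

We thus obtain a ball $\Delta$ centered at $\sigma(y)$, and functions $\beta_k\to\beta$ in $C^1(\Delta)$, whose graphs lift to discs $H_k\ni y_k$ that leave every compact subset of $N$. The radius of $\Delta$ is bounded below when $p$ stays in a compact set.

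\step2{The function $b$ is finite near $y$, and continuous at $y$.}
Let $(\sigma_0,t_0)=D(y)$, and let $Q$ be a small closed ball about $\sigma_0$. Lift $Q\times\{t_0\}$ through $y$, and regard $b$ as a function on $Q$. The flow gives a continuous lift $s$ of
\[
U=\{(\sigma,t):\sigma\in Q,\ t_0\leq t<b(\sigma)\}.
\]
Apply Step 1 to an orbit with finite $b$, over an interior point $\sigma_*$ of $Q$. Then:

\smallskip\noindent
$(*)$ \emph{If the graphs of $\beta_k$ over a segment $[\sigma_*,\sigma']$ lie in $U$ for all large $k$, then $(\sigma',\beta(\sigma'))\notin U$.}

\smallskip\noindent
Indeed, by uniqueness of path lifting, $s(\sigma',\beta_k(\sigma'))$ lies in $H_k$, so it cannot converge.

Choose $C$ larger than the slopes of all lightlike hyperplanes over $Q$. Increase it so that, for all $\sigma_1$ near $\sigma_0$, the lower semicontinuous function $b+C|\cdot-\sigma_1|$ attains its minimum on $Q$ at an interior point $\sigma_*$. Suppose $\sigma_*\neq\sigma_1$. Then $b(\sigma)\geq b(\sigma_*)+C|\sigma-\sigma_*|$ on $[\sigma_*,\sigma_1]$. Over a short initial part of this segment, the graphs of $\beta_k$ lie in $U$, and so does the far end of the graph of $\beta$. This contradicts $(*)$. Hence $\sigma_*=\sigma_1$, and $b(\sigma_1)\leq b(\sigma_0)+C|\sigma_1-\sigma_0|$. With lower semicontinuity, this proves the claim.

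\step3{We have $b=\beta$ near $\sigma_0$.}
Step 2 applies at every point where $b$ is finite. Shrink $\Delta$ so that it lies in $Q$, $b$ is finite and continuous on it, and $\beta_k>t_0$. We have $\beta_k(\sigma_0)<b(\sigma_0)$. Suppose that $\beta_k=b$ at a first point $\sigma'$ of some radius, and let $y'\in H_k$ lie over $\sigma'$. Then $y'$ is a limit of points $s(\sigma,\beta_k(\sigma))$ at which $b$ tends to $b(\sigma')=t(y')$. Lower semicontinuity gives $b(y')\leq t(y')$, which is absurd. So $\beta_k<b$ on $\Delta$, and $\beta\leq b$. By $(*)$, the inequality is nowhere strict.

\step4{An invariant hyperplane.}
By Step 3, on a component of the open set $\{b<\infty\}\subset N$ we have $b=\beta\circ\sigma$ for a single hyperplane $\Pi$. By lower semicontinuity this component is closed, so it is all of $N$. Thus $D(N)$ lies in the past of $\Pi$.

The set $\sigma(N)$ contains the ball $\Delta$ about each of its points, and the radii are locally bounded below. So $\sigma(N)=\R^{d-1}$, and $\Pi$ lies in the closure of $D(N)$. Only one lightlike hyperplane can have these two properties, since of two such graphs each lies below the other.

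Passing to a finite cover, assume that $\Gamma=\pi_1(M)$ preserves the orientations of $L$ and $N$, and the time orientation. Then its holonomy action on $\X$ preserves $\Pi$.

\step5{The volume would vanish.}
The group $\Gamma$ acts isometrically on $L\times_w\X$. Equivariant maps $\tilde M\to\X$ are sections of a bundle over $M$ with contractible fibre, and the same holds for $\Pi$. So there is a smooth equivariant homotopy $D_\tau$ from $D_0(l,y)=D(y)$ to a map $D_1$ with values in $\Pi$.

Pull back the volume form of $L\times_w\X$ by $(l,y,\tau)\mapsto(l,D_\tau(l,y))$. We get a closed $n$-form on $M\times[0,1]$. At $\tau=0$ it is the volume form of $M$. At $\tau=1$ it is zero, because $\dim(L\times\Pi)=n-1$. This contradicts Stokes' theorem.
\end{proof}

\paragraph{End of the proof.} Proposition \ref{flow} applies to every image of $K$ under an isometry of $\X$. Given $p\in\X$, choose $d$ such images that are independent at $p$. The composition of their flows, applied to $p$, parametrizes a neighborhood of $p$ by a small cube. Since the lifted flows are complete, this neighborhood is evenly covered. So $D$ is a covering, hence an isometry.

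Suppose finally that $w$ is $\pi_1(M)$-invariant. Then $g_L\oplus g_N$ descends to $M$, and $w$ and $1/w$ are bounded. An isometry of $M$ multiplies $w$ by a constant, which must be $1$, so it preserves $g'$. Along a geodesic $(l,y)$ of $\tilde M$, we have $g_L(\dot l,\dot l)=c-c'/w$ for some constants $c,c'$, and $y$ describes a geodesic of $N$ at a rate proportional to $1/w$. So $M$ is geodesically complete. This proves case (1).

\section{The bi-polarized case. Proof of Theorem \ref{main} when $d\leq2$}\label{bipolar}

\begin{fact}\label{allstable}
If $d\leq2$, the isotropic line of a lightlike geodesic hypersurface is stable at every point.
\end{fact}

\begin{proof}
Suppose that $(T_xH)^\perp$ is not stable. Near $x$ we have $H=\exp_x(T_xH)$, so $H$ is analytic. Take $A\in\ii_x$ as in Fact \ref{isotropy}, and let $\psi_t$ be the local isometries with derivative $e^{tA}$ at $x$. The line $(T_xH)^\perp$ is not an axis of $A$, so $A(T_xH)\not\subset T_xH$. The generator of $\psi_t$ is therefore transverse to $H$ at points $y\in H$ arbitrarily close to $x$. Since $S$ is closed, we can choose $y$ so that $(T_yH)^\perp$ is not stable.

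The hypersurfaces $\psi_t(H)$ form an analytic geodesic foliation near $y$. Let $u$ be an analytic isotropic field tangent to it. By Fact \ref{isotropy} at $y$, a one-parameter group of local isometries fixes $y$ and moves $\R u(y)$. The images $u_t$ of $u$ satisfy the hypotheses of Proposition \ref{family}. So somewhere $M$ is a warped product with a normal factor of constant curvature and dimension $\geq3$. Every isotropic line tangent to that factor is an axis of a boost in the local isotropy, hence is stable. This gives $d\geq3$, a contradiction.
\end{proof}

It remains to show that the stable lines define analytic geodesic foliations.

\paragraph{Two stable lines.} Let $d=2$. By Fact \ref{analytic} and Proposition \ref{everywhere}, $E$ is an analytic field of Lorentzian planes on $M$. One of its isotropic lines is the global field $\ell$. So both are global analytic line fields, and they are everywhere distinct. If $u$ spans either of them, then $u^\perp=\R u\oplus E^\perp$. For $X\perp u$, Fact \ref{structure}(i) and (ii) give $\nabla_Xu\in E\cap u^\perp=\R u$. By (\ref{geod}), we obtain two transverse analytic geodesic foliations $\F_1,\F_2$.

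\paragraph{One stable line.} Let $d=1$, and put $\F_1=\F_2=\F$. We first recover $\ell(x)$ from $\ii_x$ by linear algebra.

Each $A\in\ii_x$ preserves $\ell(x)$. If it had a nonzero eigenvalue there, it would have an isotropic eigenvector for the opposite eigenvalue. By Fact \ref{contract} applied to $e^{tA}$, this would give a second stable line. So the common kernel $V_x$ of $\ii_x$ contains $\ell(x)$. On the other hand, $\ii_x$ contains no boost. By Fact \ref{isotropy} it contains a null rotation with axis $\ell(x)$, so $V_x\subset\ell(x)^\perp$. Hence
\[
\ell(x)=V_x\cap V_x^\perp .
\]

Let $c$ be an analytic arc transverse to $\F$. The space $\ii_{c(t)}$ is defined by linear equations whose coefficients are analytic in $t$. Solve them over the field of germs of meromorphic functions at $0$. Finitely many equations suffice to define the solution space, and it specializes to $\ii_{c(t)}$ for small $t\neq0$. Compute $V$ and $V\cap V^\perp$ over the same field. We find that $\ell(c(t))$ is spanned by a meromorphic vector $u(t)$ for small $t\neq0$.

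After multiplication by a power of $t$, the vector $u(t)$ is analytic and nonzero at $0$. By continuity $u(0)$ spans $\ell(c(0))$. The map $(t,v)\mapsto\exp_{c(t)}v$, for small $v\in u(t)^\perp$, is then an analytic chart which sends each slice $t=\text{constant}$ into a leaf. So $\F$ is analytic.

\paragraph{Conclusion.} In both cases, Fact \ref{allstable} shows that a connected lightlike geodesic hypersurface is everywhere tangent to $\F_1$ or everywhere tangent to $\F_2$. It therefore lies in a leaf, and case (2) holds. The two cases of Theorem \ref{main} exclude each other, because in case (1) there are infinitely many lightlike geodesic hyperplane directions at each point. \hfill$\Box$

\end{document}
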